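\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Torsion and Free Group Actions on Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{free $p$--rank} of a space is the largest $r$ for which
$(\Z/p)^r$ acts freely on it. We prove that a compact connected Lie group
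of rank $\ell$ carries a free action of $(\Z/2)^{\ell+1}$ if and only if
its integral homology has $2$--torsion. This supplies a converse to a
theorem of Borel and Serre; the converse is false if one allows only
translations by subgroups.

We deduce that the analogue for Lie groups of the rank conjecture for
products of spheres fails: the free $2$--rank of a simply connected group
can be larger than its $2$--rank. The free $2$--ranks of $E_6$ and
$\Spin(10)$ are shown to be $7$ and $6$. Using binary codes we decide
whether the two invariants agree for all but three of the simply connected
simple groups, and we show that for $\Spin(n)$ their difference grows
linearly with $n$. Examples at every odd prime are also given.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A classical theorem of Borel and Serre \cite{BS} says that if a compact
connected Lie group $K$ of rank $\ell$ contains $(\Z/p)^{\ell+1}$, then
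$H_*(K;\Z)$ has $p$--torsion. The converse is false. For instance the
simply connected groups $E_6$, $E_7$ and $\Spin(10)$ have $2$--torsion,
and none of them contains an elementary abelian $2$--group larger than the
one in its maximal torus. Borel \cite{Bo2} later showed that $p$--torsion
is equivalent to the weaker condition that some elementary abelian
$p$--subgroup lies in no torus.

Subgroups of $K$ act freely on $K$ by translation, and in this paper we
study the free actions which are not of this kind. Write $r_p(K)$ for the
largest rank of an elementary abelian $p$--subgroup of $K$, and $\frk_p(K)$
for the largest rank of an elementary abelian $p$--group acting freely on
the underlying manifold. The rank conjecture for products of spheres
predicts that their free $p$--rank is attained by the obvious actions; see
Adem--Browder \cite{AB} and Hanke \cite{Ha}, and see Adem--Yal\c c\i n
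\cite{AY} for products of real projective spaces such as $SO(3)^n$.
At $p=2$ it has now been proved by VandeBogert \cite{VB}, as a consequence
of his solution of Carlsson's conjecture. For Lie groups the corresponding
questions are whether $\frk_p(K)=r_p(K)$, and for which groups
$\frk_p(K)=\ell$. We do not know of a place where they have been stated in
print. VandeBogert's inequality shows at once that $\frk_2(K)=r_2(K)$ for
$SU(n)$, $Sp(n)$, $SO(n)$, $G_2$ and $F_4$, but it gives no way of
constructing actions.

Our main result answers the second question completely at the prime two.

\begin{theorem}\label{main}
For a compact connected Lie group $K$ of rank $\ell$ the following are
equivalent:
\begin{enumerate}
\item $H_*(K;\Z)$ has $2$--torsion;
\item $(\Z/2)^{\ell+1}$ acts freely on $K$ by isometries of a
bi--invariant metric;
\item $(\Z/2)^{\ell+1}$ acts freely and continuously on $K$.
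\end{enumerate}
\end{theorem}
\noindent The new implication is that (1) implies (2); that (3) implies (1)
follows from \cite{VB}. It also gives a negative answer to the first
question, and in two cases the actions that we construct are as large as
possible.

\begin{theorem}\label{exact}
We have $\frk_2(E_6)=7$ and $\frk_2(\Spin(10))=6$, whereas $r_2(E_6)=6$ and
$r_2(\Spin(10))=5$.
\end{theorem}
\noindent Here and below the exceptional groups are taken to be simply
connected.

For the spin groups one can gain much more than a single factor of $\Z/2$.
Their elementary abelian $2$--subgroups are described by doubly even binary
codes (see Quillen \cite{Qu} and Wood \cite{Wd}). We show that a pair of
codes whose weights agree modulo four, but are never equal on a nonzero
word, defines a free action. From explicit pairs we obtain

\begin{theorem}\label{linear}
For all $n\ge 3$ we have
$\frk_2(\Spin(n))\ge 10\lfloor n/18\rfloor+1$.
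\end{theorem}
\noindent Since $r_2(\Spin(n))\le n/2+1$, the two invariants differ by at
least $n/18-10$. The same codes lead to

\begin{theorem}\label{list}
Let $K$ be a simply connected compact simple Lie group other than
$\Spin(15)$, $\Spin(16)$ and $E_8$. Then $\frk_2(K)=r_2(K)$ if and only if
$K$ is isomorphic to one of
$$SU(n),\quad Sp(n),\quad \Spin(7),\quad \Spin(8),\quad \Spin(9),\quad
G_2,\quad F_4.$$
\end{theorem}
\noindent We have not been able to decide the three excluded cases, nor to
compute the exact free $2$--rank of $E_7$ or of $\Spin(n)$ for $n\ge 11$.

At odd primes we do not prove an analogue of Theorem~\ref{main}. We do show
that the first question has a negative answer there as well.

\begin{theorem}\label{odd}
For every odd prime $p$ the group $(\Z/p)^p$ acts freely and isometrically
on $PU(p)$, and $(\Z/3)^5$ acts freely and isometrically on $F_4$. In both
cases the rank of the acting group is $r_p(K)+1$.
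\end{theorem}

All of our actions multiply on the left and on the right at the same time,
and they are free because the two factors are never conjugate. This is the
usual criterion in the study of space forms \cite{Wo} and of biquotients
\cite{Es}; our contribution lies in the choice of the groups.

\section{Ranks and Two--Sided Actions}
Here we fix notation and collect the known results which will be used. For
$b\in K$ we write $\Ad(b)$ for conjugation by $b$. If $\sigma$ is an
automorphism of $K$, we write $d(\sigma)$ for the dimension of its fixed
subgroup.

\begin{definition}
The \emph{$p$--rank} $r_p(K)$ is the largest $r$ such that $(\Z/p)^r$ is a
subgroup of $K$. The \emph{free $p$--rank} $\frk_p(K)$ is the largest $r$
such that $(\Z/p)^r$ acts freely and continuously on $K$. We also put
$$h(K)=\log_2\dim_{\F_2}H_*(K;\F_2).$$
\end{definition}

All of our upper bounds come from the following theorem of VandeBogert
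\cite[Corollary B]{VB}, which was conjectured by Carlsson \cite{Ca}. None
of our constructions depends on it.

\begin{theorem}\label{carlsson}
If $(\Z/2)^r$ acts freely and continuously on a nonempty finite CW complex
$X$, then $\dim_{\F_2}H_*(X;\F_2)\ge 2^r$.
\end{theorem}

Thus for $K$ of rank $\ell$ we have
\begin{equation}\label{chain}
\ell\le r_2(K)\le\frk_2(K)\le h(K).
\end{equation}
By Hopf's theorem the rational homology of $K$ has dimension $2^\ell$, so
that $h(K)=\ell$ precisely when $H_*(K;\Z)$ has no $2$--torsion. This is
the case for $SU(n)$ and $Sp(n)$. The other values which we need are in the
table below. For the $2$--ranks see \cite{Ch} and \cite{Gr}, and for the
homology see \cite{Bo1} and \cite{MT}.
$$
\begin{array}{c|cccccccc}
K&\Spin(7)&\Spin(8)&\Spin(9)&\Spin(10)&G_2&F_4&E_6&E_7\\
\hline
\ell&3&4&4&5&2&4&6&7\\
r_2(K)&4&5&5&5&3&5&6&7\\
h(K)&4&5&5&6&3&5&7&10
\end{array}
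$$
For the spin groups in general we have $r_2(\Spin(n))=e(n)+1$, where
\begin{equation}\label{en}
e(n)=
\begin{cases}
n/2 & n\equiv 0 \pmod 8,\\
(n-1)/2 & n\equiv \pm1 \pmod 8,\\
(n-2)/2 & n\equiv \pm2,\ 4 \pmod 8,\\
(n-3)/2 & n\equiv \pm3 \pmod 8
\end{cases}
\end{equation}
is the largest dimension of a doubly even code of length $n$ (see
\cite{Qu}, \cite{Wd}). Observe that $e(n+8)=e(n)+4$.

We realize $\Spin(n)$ as the even part of the group $\Pin(n)$ in the
Clifford algebra on anticommuting generators $e_1,\dots,e_n$ with
$e_i^2=-1$. For $x\in\F_2^n$ let $|x|$ be the number of nonzero coordinates
of $x$, and let $e_x$ be the product, in increasing order, of the $e_i$
with $x_i=1$. Then
\begin{equation}\label{clifford}
e_xe_y=\pm e_{x+y},\qquad e_x^2=(-1)^{|x|(|x|+1)/2},
\end{equation}
and the covering $\Pin(n)\to O(n)$ takes $e_x$ to the diagonal matrix with
entries $(-1)^{x_i}$.

Finally we record the criterion for freeness mentioned in the introduction.

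\begin{lemma}\label{twosided}
Let $A$ and $B$ be finite subgroups of $K$ such that no nontrivial element
of $A$ is conjugate to an element of $B$. Then $(a,b)\cdot g=agb^{-1}$ is a
free action of $A\times B$ on $K$, preserving every bi--invariant metric.
\end{lemma}

\begin{proof}
If $agb^{-1}=g$ then $a=gbg^{-1}$, and hence $a=b=1$.
\end{proof}

\section{Actions Defined by the Chevalley Involution}
In this section we prove Theorems~\ref{main} and \ref{exact}. The plan is
to find one more free involution of $K$ which commutes with translation by
the elements of order two in a maximal torus.

\begin{definition}
A \emph{Chevalley involution} of $K$ is an automorphism $C$ with $C^2=1$
such that $C(t)=t^{-1}$ for all $t$ in some maximal torus $T$.
\end{definition}

Every simply connected simple group has one, namely the Cartan involution
of its split real form (see \cite{He}). A general $K$ is the quotient of a
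product of such groups and a torus by a finite central subgroup. The
product of Chevalley involutions of the simple factors with inversion on
the torus inverts this central subgroup, and so it descends to $K$. We will
always use involutions obtained in this way. They preserve every
bi--invariant metric, since they preserve each simple ideal of the Lie
algebra together with its Killing form and act as $-1$ on the center.
Because $C$ interchanges the root spaces of $\gamma$ and $-\gamma$, the
dimension $d(C)$ equals the number of positive roots.

\begin{proposition}\label{construction}
Let $C$ be a Chevalley involution of a group $K$ of rank $\ell$. Suppose
that there is an element $b\in K$ such that $b\,C(b)=1$ and such that
$\Ad(b)\circ C$ is not conjugate to $C$ by an inner automorphism. Then
$(\Z/2)^{\ell+1}$ acts freely and isometrically on $K$.
\end{proposition}

\begin{proof}
Let $T_2\cong(\Z/2)^\ell$ be the group of elements of order at most two in
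$T$, acting on $K$ by left translation. Define an isometry $\tau$ of $K$ by
$$\tau(g)=C(g)\,b^{-1}.$$
Then $\tau^2(g)=g\,(b\,C(b))^{-1}=g$. As $C$ fixes $T_2$ pointwise, $\tau$
commutes with $T_2$, and we get an action of $T_2\times\Z/2$.

The nontrivial elements of $T_2$ have no fixed points. Suppose that
$t\tau(g)=g$ for some $t\in T_2$ and $g\in K$, so that $C(g)=t^{-1}gb$.
Choose $s\in T$ with $s^2=t^{-1}$ and put $u=sg$. Then
$$C(u)=s^{-1}t^{-1}gb=sgb=ub.$$
It follows that
$$\Ad(u)^{-1}\circ C\circ\Ad(u)=\Ad(u^{-1}C(u))\circ C=\Ad(b)\circ C,$$
contrary to the hypothesis. Hence the action is free.
\end{proof}

The next lemma provides the required elements one simple factor at a time.

\begin{lemma}\label{factors}
Let $L$ be a simply connected compact simple Lie group. It has a Chevalley
involution $C$ with the following properties.

\emph{(a)} If $L$ is not isomorphic to any $SU(n)$ or $Sp(n)$, there is an
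element $b\in L$ with $b\,C(b)=1$ and $d(\Ad(b)\circ C)\ne d(C)$.

\emph{(b)} If $L$ is $SU(n)$ or $Sp(n)$ and $z$ is a central element of
order two, there is an element $b\in L$ with $b\,C(b)=z$ and
$d(\Ad(b)\circ C)\ne d(C)$.
\end{lemma}

\begin{proof}
In each case we write $\sigma=\Ad(b)\circ C$. For (a) we must consider
$\Spin(n)$ with $n\ge7$ and the five exceptional groups.

Let $L=\Spin(n)$ and $m=\lfloor n/2\rfloor$. Let $C$ be conjugation by
$e_1\cdots e_m\in\Pin(n)$. This is an involution which changes the sign of
$e_ie_{m+i}$ for $1\le i\le m$, and these elements span the Lie algebra of
a maximal torus. Since $n\ge 7$ we have $m+4\le n$, and we take
$b=e_{m+1}e_{m+2}e_{m+3}e_{m+4}$. Then $C(b)=b$ and $b^2=1$. The
automorphism $\sigma$ is conjugation by $e_1\cdots e_{m+4}$. The
$(-1)$--eigenspaces of $\sigma$ and $C$ on the Lie algebra have dimensions
$(m+4)(n-m-4)$ and $m(n-m)$. Their difference is $4(n-2m)-16$, which is not
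zero.

Let $L$ be $G_2$, $F_4$, $E_7$ or $E_8$. All automorphisms are inner, so
$C=\Ad(c)$ with $c^2$ central. If $c^2=1$ we take $b=c$; then $b\,C(b)=1$
and $\sigma$ is the identity. This disposes of $G_2$, $F_4$ and $E_8$,
which have trivial center. It remains to treat $L=E_7$ when $c^2$ is the
nontrivial central element $z$. Normalize the exponential map of a maximal
torus so that its kernel is the coroot lattice, and let $\omega$ be the
minuscule coweight. Then $\exp(\omega)=z$, the roots take the values
$0,\pm1$ on $\omega$, and those which vanish on it form a system of type
$E_6$. Thus $s=\exp(\omega/2)$ has square $z$ and a centralizer of
dimension $79$. For $b=sc^{-1}$ we find $b\,C(b)=s^2c^{-2}=1$ and
$\sigma=\Ad(s)$, so that $d(\sigma)=79$ while $d(C)=63$.

Let $L=E_6$. Its center has order three and is inverted by $C$, so $C$ is
outer. The outer automorphism group has order two. We may therefore choose
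$b$ so that $\sigma$ is the diagram automorphism, an involution with fixed
group $F_4$. Then $d(\sigma)=52$ while $d(C)=36$. Since
$\sigma^2=\Ad(b\,C(b))$, the element $z=b\,C(b)$ is central. Now
$$z^{-1}=C(z)=C(b)\,b=b^{-1}zb=z,$$
and as $z^3=1$ we conclude that $z=1$.

For (b) we have $z=-I$. If $L=SU(n)$ then $n=2m$ is even. Let $C$ be
complex conjugation, and let $b$ be the standard real skew--symmetric
matrix with $b^2=-I$. Then $b\,C(b)=z$. The fixed groups of $\sigma$ and
$C$ are $Sp(m)$ and $SO(2m)$, of dimensions $m(2m+1)$ and $m(2m-1)$. If
$L=Sp(n)$, let $b$ be the scalar quaternionic matrix $jI$ and let
$C=\Ad(b)$, which inverts the complex diagonal matrices. Then $b\,C(b)=z$
and $\sigma$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (2) implies (3). If (3) holds then $h(K)>\ell$ by \eqref{chain},
which gives (1).

Assume (1). Write the commutator subgroup of $K$ as
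$$K'=(L_1\times\dots\times L_k)/Z,$$
with the $L_i$ simply connected and simple and with $Z$ central. If $T$ is
a maximal torus of $K$ then $T\cap K'$ is a maximal torus of $K'$, so
$T=(T\cap K')\times T_1$ for some subtorus $T_1$. Multiplication
$K'\times T_1\to K$ is a homeomorphism, and hence $H_*(K';\Z)$ has
$2$--torsion. If $|Z|$ is odd, the transfer embeds $H_*(K';\Z_{(2)})$ in
$H_*(L_1\times\dots\times L_k;\Z_{(2)})$. As $SU(n)$ and $Sp(n)$ have
torsion free homology, one of the following two cases occurs.

In the first case some $L_i$ is not of the form $SU(n)$ or $Sp(n)$. We
choose $b_i\in L_i$ by Lemma~\ref{factors}(a), and we put $b_j=1$ for
$j\ne i$.

In the second case all the factors are of this form and $Z$ contains an
element $z=(z_1,\dots,z_k)$ of order two. When $z_i\ne1$ we choose $b_i$ by
Lemma~\ref{factors}(b), and when $z_i=1$ we put $b_i=1$.

Let $C$ be the Chevalley involution of $K$ built from those in
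Lemma~\ref{factors}, and let $b\in K'$ be the image of $(b_1,\dots,b_k)$.
In both cases $b\,C(b)=1$ in $K$. There is a simple ideal of the Lie
algebra on which the fixed subspaces of $C$ and of $\Ad(b)\circ C$ have
different dimensions. Inner automorphisms preserve this ideal, so they
cannot conjugate one involution to the other.
Proposition~\ref{construction} now gives (2).
\end{proof}

\begin{remark}
The solutions of $b\,C(b)=1$, taken modulo $b\sim u^{-1}b\,C(u)$, form the
set $H^1(\Z/2;K)$. It is known to coincide with the Galois cohomology of
the split real group of the same type, and the central element $b\,C(b)$ in
Lemma~\ref{factors}(b) is a familiar invariant of real forms; see Adams and
Ta\"{\i}bi \cite{AT}, where these sets are computed. Lemma~\ref{factors}
could be extracted from that theory. The point of
Proposition~\ref{construction} is that a nontrivial class produces a free
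action.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{exact}]
For $K=E_6$ and $K=\Spin(10)$ the table in \S2 gives $r_2(K)=\ell$ and
$h(K)=\ell+1$. In particular $K$ has $2$--torsion. Hence
$\frk_2(K)\ge\ell+1$ by Theorem~\ref{main}, and equality holds by
\eqref{chain}.
\end{proof}

Free actions can be multiplied, and $h$ is additive on products. Therefore
we also have

\begin{corollary}
If $K$ is a product of tori and of groups from the list $SU(n)$, $Sp(n)$,
$\Spin(7)$, $\Spin(8)$, $\Spin(9)$, $\Spin(10)$, $G_2$, $F_4$, $E_6$, then
$\frk_2(K)=h(K)$.
\end{corollary}

\begin{example}\label{E7}
The group $E_7$ has $2$--torsion, so $(\Z/2)^8$ acts freely on it although
$r_2(E_7)=7$. From \eqref{chain} we know only that
$8\le\frk_2(E_7)\le10$.
\end{example}

\section{Actions on Spin Groups}
A code $V\subset\F_2^n$ lifts to an elementary abelian subgroup of
$\Spin(n)$ only if all of its weights are divisible by four. When we
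multiply on both sides it is enough for the signs in \eqref{clifford} to
cancel, and this leaves room for larger codes.

\begin{definition}
A \emph{signed code} of length $n$ is a finite dimensional $\F_2$--vector
space $V$ with two linear maps $\alpha,\beta:V\to\F_2^n$ such that
$$w(v)=|\alpha(v)|-|\beta(v)|$$
is a nonzero multiple of four for every $v\ne0$. It is \emph{positive} if
$w(v)>0$ for every $v\neq 0$.
\end{definition}

\begin{proposition}\label{codes}
If there is a signed code of length $n\ge3$ and dimension $k$, then
$(\Z/2)^{k+1}$ acts freely and isometrically on $\Spin(n)$.
\end{proposition}

\begin{proof}
The map $v\mapsto(\alpha(v),\beta(v))$ is injective. By \eqref{clifford}
the pairs $(\pm e_{\alpha(v)},\pm e_{\beta(v)})$, with independent signs,
form a subgroup $\widetilde E$ of $\Pin(n)\times\Pin(n)$ of order
$2^{k+2}$. The two entries of a pair $(a,b)\in\widetilde E$ have the same
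parity, so $g\mapsto agb^{-1}$ maps $\Spin(n)$ to itself. This gives an
isometric action of $E=\widetilde E/\langle(-1,-1)\rangle$.

By \eqref{clifford} the sign $e_x^2$ depends only on $|x|$ modulo four.
Thus $(a,b)^2=\pm(1,1)$ for all $(a,b)\in\widetilde E$, and so
$E\cong(\Z/2)^{k+1}$.

Suppose that a pair $(a,b)$ lying over $v$ fixes a point $g$. Then
$a=gbg^{-1}$, so the images of $a$ and $b$ in $O(n)$ have the eigenvalue
$-1$ with the same multiplicity. This says that $w(v)=0$, whence $v=0$. Now
$b=\pm1$ is central, so $a=b$ and the pair is trivial in $E$.
\end{proof}

Let $e^+(n)$ be the largest dimension of a positive signed code of length
$n$. Adding zero coordinates and forming direct sums both preserve
positivity, so
\begin{equation}\label{super}
e^+(n+1)\ge e^+(n),\qquad e^+(n+n')\ge e^+(n)+e^+(n').
\end{equation}
In the examples which follow $\beta$ takes values in a shorter space than
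$\alpha$, and it is understood to be extended by zeros.

\begin{example}\label{doubled}
We have $e^+(2m)\ge m$ for $m\ge4$. To see this let $D_m\subset\F_2^{2m}$
consist of the words $(x_1,x_1,\dots,x_m,x_m)$ with $\sum x_i=0$. It has
dimension $m-1$ and its weights are divisible by four. Let $V$ be spanned
by $D_m$ and $y=(1,0,\dots,1,0)$, and let $\alpha$ be the inclusion. Every
word of $y+D_m$ has weight $m$. Let $\beta$ vanish on $D_m$ and take $y$ to
a word of weight $m-4$. Then $w=4$ on $y+D_m$, and the code is positive.
\end{example}

The next code is the important one. It is modelled on the gluing
construction of the doubly even self--dual code of length $24$ with four
components $d_6$ (see Pless and Sloane \cite{PS}), with one component
replaced by two coordinates counted negatively.

\begin{lemma}\label{eighteen}
We have $e^+(18)\ge10$ and $e^+(17)\ge9$.
\end{lemma}

\begin{proof}
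Let $P\subset\F_2^6$ be the four dimensional space of words $x$ with
$$x_1+x_2=x_3+x_4=x_5+x_6.$$
It contains the two dimensional space $D_3$, defined as in
Example~\ref{doubled}, whose words have weight $0$ or $4$. Of the other
three cosets of $D_3$ in $P$, one consists of words of weight $2$ or $6$
and two consist of words of weight $3$. Use the last two as a basis of
$P/D_3$. We obtain a linear surjection $\pi:P\to\F_2^2$ such that
\begin{equation}\label{pi}
|x|\equiv-|\pi(x)|\pmod 4\qquad\text{for all }x\in P.
\end{equation}

Let $H\subset\F_2^8$ be the extended Hamming code. It has dimension four
and weights $0$, $4$, $8$, and any three coordinates lie in the support of
exactly one word of weight four \cite{MS}. In particular three words of
weight four contain the coordinates $7$ and $8$, and they divide the
remaining coordinates into three pairs. Number the coordinates so that
these pairs are $\{2,3\}$, $\{4,5\}$ and $\{6,1\}$. Now set
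$$V=\{(x,x',x'',y)\in P^3\times\F_2^2~|~
(\pi(x),\pi(x'),\pi(x''),y)\in H\},$$
and let $\alpha=(x,x',x'')$ and $\beta=y$. The space $V$ maps onto $H$ with
kernel $D_3^3$, so it has dimension $10$. By \eqref{pi}, $-w(v)$ is
congruent modulo four to the weight of a word of $H$, and so $w(v)$ is
divisible by four.

Suppose that $w(v)\le0$. Then $|\alpha(v)|\le2$. The space $P$ has no word
of weight one. So if $\alpha(v)\ne0$, one of $x,x',x''$ has weight two and
the others vanish. By \eqref{pi} the support of the associated word of $H$
then meets $\{1,\dots,6\}$ in $\{1,2\}$, $\{3,4\}$ or $\{5,6\}$. Such a
word would have weight four and contain $7$ and $8$, which our numbering
excludes. Hence $\alpha(v)=0$. The associated word of $H$ now has weight at
most two, so $y=0$ and $v=0$. Thus $V$ is a positive signed code.

For length $17$, pass to the subspace on which the last coordinate of
$\alpha$ vanishes.
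\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
By Lemma~\ref{eighteen} and \eqref{super} we have
$e^+(n)\ge10\lfloor n/18\rfloor$. Apply Proposition~\ref{codes}.
\end{proof}

Two more codes are needed for the classification.

\begin{example}\label{golay}
The Golay code $G\subset\F_2^{23}$ has dimension $12$. Its even weights are
$0,8,12,16$ and its odd weights are $7,11,15,23$ (see \cite{MS}). Let
$\epsilon:G\to\F_2$ be the parity of the weight. On $V=G\times\F_2$ define
$$\alpha(x,t)=(x,t),\qquad
\beta(x,t)=\epsilon(x)\,(1,1,1,0,0,0)+t\,(0,1,1,1,1,1).$$
The weights which occur for $v=(x,t)\ne0$ are as follows.
$$
\begin{array}{c|c|c}
(\epsilon(x),t)&|\alpha(v)|&|\beta(v)|\\
\hline
(0,0)&8,\ 12,\ 16&0\\
(1,0)&7,\ 11,\ 15,\ 23&3\\
(0,1)&1,\ 9,\ 13,\ 17&5\\
(1,1)&8,\ 12,\ 16,\ 24&4
\end{array}
$$
Hence $V$ is a signed code of length $24$ and dimension $13$. It is not
positive, but the first two rows show that $e^+(23)\ge12$.
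\end{example}

\begin{proposition}\label{spin}
If $n\ge10$ and $n\ne15,16$, then $\frk_2(\Spin(n))>r_2(\Spin(n))$.
\end{proposition}

\begin{proof}
By Proposition~\ref{codes} we need a signed code of length $n$ and of
dimension greater than $e(n)$. For $n=24$ we have $e(24)=12$, and
Example~\ref{golay} applies.

For the other values we show that $e^+(n)>e(n)$. Since $e^+(8)\ge4$, this
inequality passes from $n$ to $n+8$ by \eqref{super}. It is therefore
enough to check the first remaining value in each residue class modulo
eight:
$$
\begin{array}{c|cccccccc}
n&10&11&12&13&14&17&23&32\\
\hline
e(n)&4&4&5&5&6&8&11&16\\
\text{lower bound for }e^+(n)&5&5&6&6&7&9&12&17
\end{array}
$$
The middle row is \eqref{en}. In the last row the first five entries come
from Example~\ref{doubled} and \eqref{super}, the next two from
Lemma~\ref{eighteen} and Example~\ref{golay}, and the last from
$e^+(32)\ge e^+(18)+e^+(14)$.
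\end{proof}

\begin{proof}[Proof of Theorem~\ref{list}]
For the groups in the displayed list we have $r_2(K)=h(K)$ by \S2, and so
$\frk_2(K)=r_2(K)$ by \eqref{chain}. The other groups under consideration
are $E_6$, $E_7$ and $\Spin(n)$ with $n\ge10$, $n\ne15,16$. For these the
inequality is strict, by Theorem~\ref{exact}, Example~\ref{E7} and
Proposition~\ref{spin}.
\end{proof}

\begin{remark}
Borel's computation \cite{Bo1} gives $h(\Spin(n))=n-\lceil\log_2n\rceil$.
Hence every limit point of $\frk_2(\Spin(n))/n$ lies between $5/9$ and $1$,
while $r_2(\Spin(n))/n$ tends to $1/2$. We do not know the true rate of
growth.
\end{remark}

\section{Examples at Odd Primes}
To finish we apply Lemma~\ref{twosided} with a subgroup $A$ which lies in
no torus and whose nontrivial elements all have the same type, and with a
toral subgroup $B$ which avoids that type. The subgroup
$(\Z/3)^2\subset PU(3)$ was used in a similar way by Grove and Shankar
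\cite{GS} to act freely on manifolds of positive curvature.

We take the following facts from Griess \cite{Gr}. For $p$ odd,
$r_p(PU(p))=p-1$. We have $r_3(F_4)=4$. Finally $F_4$ contains a subgroup
$(\Z/3)^3$ in which every nontrivial element has a centralizer of type
$A_2A_2$, and hence of dimension $16$.

\begin{proof}[Proof of Theorem~\ref{odd}]
Let $\zeta$ be a primitive $p$--th root of unity. Let
$A\cong(\Z/p)^2$ be the subgroup of $PU(p)$ generated by
$\diag(1,\zeta,\dots,\zeta^{p-1})$ and the cyclic permutation matrix. A
nontrivial element of $A$ is represented either by a nontrivial power of
the diagonal matrix or by a monomial matrix whose permutation is a
$p$--cycle. In both cases the matrix has $p$ distinct eigenvalues. Let
$B\cong(\Z/p)^{p-2}$ consist of the classes of the matrices
$\diag(1,1,\zeta^{i_3},\dots,\zeta^{i_p})$. Each of these has a repeated
eigenvalue. Multiplicities of eigenvalues are unchanged by conjugation and
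by scalars, so $A\times B\cong(\Z/p)^p$ acts freely by
Lemma~\ref{twosided}.

In $F_4$ let $A\cong(\Z/3)^3$ be the subgroup described above. Identify the
elements of order dividing three in a maximal torus $T$ with the coroot
lattice modulo three. Let $B\cong(\Z/3)^2$ be spanned by the two simple
coroots $\mu,\nu$ which are joined by the double bond. With suitable
labelling $\mu$, $\nu$, $\mu+\nu$ and $\mu+2\nu$ are all coroots, and they
span the four subgroups of order three in $B$. Thus every nontrivial
element of $B$ lies on the circle defined by a coroot $\gamma^\vee$. Its
centralizer contains $T$ and the root subgroups of all roots orthogonal to
$\gamma$. These roots form a system of type $B_3$ or $C_3$, so the
centralizer has dimension at least $4+18=22$. Therefore no nontrivial
element of $A$ is conjugate to an element of $B$, and
$A\times B\cong(\Z/3)^5$ acts freely by Lemma~\ref{twosided}.
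\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} J. Adams and O. Ta\"{\i}bi, \emph{Galois and Cartan cohomology
of real groups}, Duke Math. J. \textbf{167} (2018), 1057--1097.

\bibitem{AB} A. Adem and W. Browder, \emph{The free rank of symmetry of
$(S^n)^k$}, Invent. Math. \textbf{92} (1988), 431--440.

\bibitem{AY} A. Adem and E. Yal\c c\i n, \emph{On some examples of group
actions and group extensions}, J. Group Theory \textbf{2} (1999), 69--79.

\bibitem{Bo1} A. Borel, \emph{Sur l'homologie et la cohomologie des groupes
de Lie compacts connexes}, Amer. J. Math. \textbf{76} (1954), 273--342.

\bibitem{Bo2} A. Borel, \emph{Sous-groupes commutatifs et torsion des
groupes de Lie compacts connexes}, T\^ohoku Math. J. \textbf{13} (1961),
216--240.

\bibitem{BS} A. Borel and J.-P. Serre, \emph{Sur certains sous-groupes des
groupes de Lie compacts}, Comment. Math. Helv. \textbf{27} (1953),
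128--139.

\bibitem{Ca} G. Carlsson, \emph{Free $(\Z/2)^k$-actions and a problem in
commutative algebra}, Transformation Groups, Pozna\'n 1985, Lecture Notes
in Math. \textbf{1217}, Springer, 1986, 79--83.

\bibitem{Ch} B.-Y. Chen, \emph{The $2$-ranks of connected compact Lie
groups}, arXiv:1307.1932.

\bibitem{Es} J.-H. Eschenburg, \emph{New examples of manifolds with
strictly positive curvature}, Invent. Math. \textbf{66} (1982), 469--480.

\bibitem{Gr} R. L. Griess, \emph{Elementary abelian $p$-subgroups of
algebraic groups}, Geom. Dedicata \textbf{39} (1991), 253--305.

\bibitem{GS} K. Grove and K. Shankar, \emph{Rank two fundamental groups of
positively curved manifolds}, J. Geom. Anal. \textbf{10} (2000), 679--682.

\bibitem{Ha} B. Hanke, \emph{The stable free rank of symmetry of products
of spheres}, Invent. Math. \textbf{178} (2009), 265--298.

\bibitem{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and
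Symmetric Spaces}, Academic Press, 1978.

\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of
Error-Correcting Codes}, North-Holland, 1977.

\bibitem{MT} M. Mimura and H. Toda, \emph{Topology of Lie Groups, I and
II}, Transl. Math. Monographs \textbf{91}, Amer. Math. Soc., 1991.

\bibitem{PS} V. Pless and N. J. A. Sloane, \emph{On the classification and
enumeration of self-dual codes}, J. Combin. Theory Ser. A \textbf{18}
(1975), 313--335.

\bibitem{Qu} D. Quillen, \emph{The mod $2$ cohomology rings of
extra-special $2$-groups and the spinor groups}, Math. Ann. \textbf{194}
(1971), 197--212.

\bibitem{VB} K. VandeBogert, \emph{Carlsson's conjecture and the
generalized total rank conjecture in characteristic two}, preprint (2026),
arXiv:2607.22844.

\bibitem{Wo} J. A. Wolf, \emph{Spaces of Constant Curvature}, McGraw-Hill,
1967.

\bibitem{Wd} J. A. Wood, \emph{Spinor groups and algebraic coding theory},
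J. Combin. Theory Ser. A \textbf{51} (1989), 277--313.

\end{thebibliography}
\end{document}
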